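\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V_2}
\newcommand{\W}{\mathcal W}
\newcommand{\Law}{\mathcal L}
\newcommand{\bh}{\mathbf h}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}

\title{Generalisation Error of Mean-Field Neural ODEs\\ via a Single Stationary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
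We give a short proof of the generalisation bound of Jabir, \v{S}i\v{s}ka and Szpruch for mean-field neural ODEs trained by noisy gradient descent.
The algorithm is compared directly with independent stationary Langevin diffusions whose law is the optimal control.
The errors due to the training time, the data set, the number of particles and the learning rate then come out of one scalar recursion.
No McKean--Vlasov equation, Fokker--Planck equation or second derivative in the measure is needed.
The proof also makes the role of the dimension explicit.
The rates do not depend on it, while the constant depends on it through second moments, and an example shows that this cannot be avoided.
\end{abstract}

\section{Introduction}

A very deep and very wide residual network can be modelled by an ordinary differential equation whose control, at each layer, is a probability distribution over the weights.
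Training then becomes a relaxed control problem, and noise in the gradient algorithm corresponds to an entropy penalty.
Within this model \citet{JSS} bound the generalisation error of the algorithm that uses finitely many samples, particles and gradient steps.
That bound is the result towards which their paper builds.
In this work we prove it by a shorter route.

\subsection{Overview of the main results}

We first describe the result and the method informally.
The statements are in Section~\ref{sec main} and the proofs in Section~\ref{sec proofs}.

\subsubsection*{Generalisation error}

Let $J^{0,\M}$ be the population loss and let $\nu^\star$ minimise its entropic regularisation $J^{\sigma,\M}$.
Let $\widehat\nu_S$ be the empirical distribution of $N_2$ particles trained on $N_1$ samples up to time $S$, with steps of size at most $\Delta s$.
The theorem of \citet[Section 2.3]{JSS} says that, under strong enough regularisation,
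\begin{equation}\label{eq target}
\E\big|J^{0,\M}(\nu^\star)-J^{0,\M}(\widehat\nu_S)\big|^2
\le c_\star\Big(e^{-\lambda S}+\frac1{N_1}+\frac1{N_2}+\Delta s\Big).
\end{equation}
The original proof passes from the minimiser to the mean-field Langevin dynamics, then to a continuous-time particle system, and then to its Euler scheme.
It uses a Pontryagin principle, an energy identity along a Fokker--Planck flow, and well-posedness and moment bounds for the intermediate dynamics.
It also uses three separate stability estimates and a resampling argument based on the second measure derivative of the loss.
We replace all of this by one Gronwall estimate (Lemma~\ref{lem ode}) and the two arguments below.

\subsubsection*{The optimal control as a fixed point}

Freezing the control inside the Hamiltonian produces a Gibbs measure at each layer.
Talagrand's inequality shows that this map on controls is a contraction.
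The same inequality shows that its fixed point is the only minimiser, because the entropy grows faster around it than the linearisation error of the loss.

\subsubsection*{Coupling with stationary diffusions}

To each particle we attach an ordinary Langevin diffusion, driven by the same noise and stationary with law $\nu^\star$.
These diffusions do not interact and do not depend on the training set.
Both sampling errors are therefore evaluated at the deterministic control $\nu^\star$, where they are variances of averages of independent variables.
Stationarity also removes the need for moment bounds along the training.

\subsection{Related work}

The mean-field Langevin system for relaxed control was studied by \citet{HKR} and \citet{JSS}, and extended to stochastic control by \citet{SS}.
For neural ODEs, \citet{BCFH} obtain a finite-sample bound under $L^2$ regularisation and \citet{DD} prove generic Polyak--{\L}ojasiewicz inequalities.
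For losses that are convex in the measure, which is not assumed here, particle and discretisation errors are treated by \citet{CRW} and \citet{SWN}, and generalisation by \citet{BCR}.
We know of no proof of~\eqref{eq target} other than the original one.

The ingredients of our argument have precedents.
Comparing one Euler step with a stationary diffusion is the method of \citet{DM} and \citet{Dal} for log-concave sampling.
Coupling particles with independent copies goes back to \citet{Szn}.
The closest work in spirit is \citet{KZCEL}, who simplify propagation of chaos by working at stationarity, and then treat discretisation as a separate problem.
\citet{LM} show that the Gibbs map contracts under strong regularisation, and its use for bounding the optimality gap is familiar from \citet{NWS} and \citet{Chi22}.
The increment formula in Lemma~\ref{lem ode} is classical in optimal control \citep{Roz}; see \citet{LCTE} for its use in deep learning.
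Measuring the sampling error along a fixed trajectory appears in \citet[Appendix B]{JSS} and in \citet{Chi25}.
Our contribution is to arrange these ideas so that one coupling handles all four errors.

\section{Main results}\label{sec main}

\subsection{Statement of problem}

Let $\V$ be the set of measurable families $\nu=(\nu_t)_{t\in[0,T]}$ of probability measures on $\R^p$ with $\int_0^T\!\int|a|^2\nu_t(da)\,dt<\infty$.
Families that agree for a.e.\ $t$ are identified.
With $\W_r$ the Wasserstein distance, put
\[
\W_r^T(\mu,\nu):=\Big(\int_0^T\W_r(\mu_t,\nu_t)^r\,dt\Big)^{1/r},\qquad r=1,2.
\]
Then $\W_1^T\le\sqrt T\,\W_2^T$.
The space $(\V,\W_2^T)$ is complete, being an $L^2$ space of maps into a complete separable metric space.

A data point $z=(\xi,\zeta)\in\R^d\times\mathcal S$, with $\mathcal S$ a normed space, has law $\M$.
Given measurable coefficients $\phi,f,g$, the Hamiltonian is $h_t(x,y,a,\zeta):=\phi_t(x,a,\zeta)\cdot y+f_t(x,a,\zeta)$.
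The state $X=X^z(\nu)$ and the adjoint $P=P^z(\nu)$ solve
\begin{equation}\label{eq fb}
\begin{aligned}
X_t&=\xi+\int_0^t\!\int\phi_r(X_r,a,\zeta)\,\nu_r(da)\,dr,\\
P_t&=\nabla_xg(X_T,\zeta)+\int_t^T\!\int\nabla_xh_r(X_r,P_r,a,\zeta)\,\nu_r(da)\,dr.
\end{aligned}
\end{equation}
Fix $\sigma>0$ and a prior probability density $\gamma=e^{-U}$ on $\R^p$.
Write $\KL$ for relative entropy and $\Ent:=\KL(\,\cdot\,|\gamma)$.
The objective is given by
\begin{align*}
\bar J(\nu,z)&:=\int_0^T\!\int f_t(X^z_t(\nu),a,\zeta)\,\nu_t(da)\,dt+g(X^z_T(\nu),\zeta),\\
J^{\sigma,\M}(\nu)&:=\int\bar J(\nu,z)\,\M(dz)+\frac{\sigma^2}2\int_0^T\Ent(\nu_t)\,dt,
\end{align*}
and $J^{0,\M}$ is the same expression without the entropy.
We set
\[
\bh_t(a,\nu,z):=h_t(X^z_t(\nu),P^z_t(\nu),a,\zeta),\qquad
\bh_t(a,\nu,\M):=\int\bh_t(a,\nu,z)\,\M(dz).
\]

The algorithm uses samples $z^1,\dots,z^{N_1}$ from $\M$, copies $\theta^1_0,\dots,\theta^{N_2}_0$ of a measurable $\R^p$-valued process $(\theta^0_t)_{t\in[0,T]}$, and Brownian motions $B^1,\dots,B^{N_2}$ in $\R^p$.
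All of these are independent.
Let $\M^{N_1}:=\frac1{N_1}\sum_j\delta_{z^j}$.
For any array $\theta=(\theta^i_t)$ let $\nu[\theta]_t:=\frac1{N_2}\sum_i\delta_{\theta^i_t}$.
Given times $0=s_0<\dots<s_n=S$, put $\tau_l:=s_{l+1}-s_l$, $\Delta s:=\max_l\tau_l$ and
\begin{equation}\label{eq scheme}
\theta^i_{l+1,t}=\theta^i_{l,t}-\tau_l\Big(\nabla_a\bh_t\big(\theta^i_{l,t},\nu[\theta_l],\M^{N_1}\big)+\frac{\sigma^2}2\nabla U(\theta^i_{l,t})\Big)+\sigma\big(B^i_{s_{l+1}}-B^i_{s_l}\big).
\end{equation}
The output is $\widehat\nu_S:=\nu[\theta_n]$, which \citet{JSS} denote by $\nu^{\sigma,N_1,N_2,\Delta s}_{S,\cdot}$.

\subsection{Assumptions and theorems}

The following hypotheses are all among those of \citet[Section 2.2]{JSS}.
Matrices carry the operator norm, unless the Hilbert--Schmidt norm $|\cdot|_{\rm HS}$ is indicated.

\begin{assumption}\label{as coef}
The functions $\phi,\nabla_x\phi,\nabla_a\phi,f,\nabla_xf,\nabla_af,\nabla_xg$ are $K$-Lipschitz in $(x,a)$ for every $(t,\zeta)$, and
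\[
\sup_{t\in[0,T]}\int\Big(|\xi|^2+|\phi_t(0,0,\zeta)|^2+|f_t(0,0,\zeta)|^2+|g(0,\zeta)|^2+|\nabla_xg(0,\zeta)|^2\Big)\M(dz)<\infty.
\]
\end{assumption}

\begin{assumption}\label{as reg}\leavevmode
\begin{enumerate}[i)]
\item $\int_0^T\E|\theta^0_t|^2\,dt<\infty$.
\item $U$ is $\kappa$-strongly convex for some $\kappa>0$, and $\nabla U$ is $\Lambda$-Lipschitz.
\item Either a) $\nabla_xg$ is bounded, or b) $\phi_t(0,a,\zeta)$ is bounded and $\M$ has compact support.
\end{enumerate}
\end{assumption}

For $z$ outside an $\M$-null set, which we discard, the Lipschitz equations~\eqref{eq fb} have a unique solution for every $\nu\in\V$.
In case a) let $\rho(z):=1+\sup|\nabla_xg|$.
In case b) Gronwall's lemma gives a bound $|X^z_t(\nu)|\le R$ that is uniform in $t,z,\nu$, and we let $\rho(z):=1+|\nabla_xg(0,\zeta)|+KR$.
We use iii) only through the following consequence:
\begin{equation}\label{eq rho}
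1\le\rho\in L^2(\M),\qquad |\nabla_xg(\cdot,\zeta)|\le\rho(z)\ \text{ on the convex hull of }\{X^z_T(\nu):\nu\in\V\}.
\end{equation}
By Gronwall's lemma $\sup_t|X^z_t(\nu)|$ and $\sup_t|P^z_t(\nu)|$ lie in $L^2(\M)$, so $J^{0,\M}$ and $\bh$ are finite.

Let $C_0\ge1$ be the constant of Lemma~\ref{lem ode} below, which depends only on $K$ and $T$, and put $L:=C_0\int\rho\,d\M$.
That lemma gives $|\nabla_a\bh_t(a,\nu,\M)|\le L$ and
\begin{equation}\label{eq lip}
|\nabla_a\bh_t(a',\mu,\M)-\nabla_a\bh_t(a,\nu,\M)|\le L\big(|a'-a|+\W_1^T(\mu,\nu)\big),
\end{equation}
which is the property that defines $L$ in \citet{JSS}; see also Remark~\ref{rem L}.
Their requirement that $\sigma^2\kappa$ be large compared with $L$ and $T$ takes here the form
\begin{equation}\label{eq large}
\sigma^2\kappa\ge4L(1+T),\qquad\text{so that}\qquad \lambda:=\sigma^2\kappa-2L(1+T)\ge\frac{\sigma^2\kappa}2\ge2.
\end{equation}

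\begin{theorem}[Optimal control]\label{thm opt}
Let Assumptions~\ref{as coef} and~\ref{as reg} and condition~\eqref{eq large} hold.
Then $J^{\sigma,\M}$ has a unique minimiser $\nu^\star$ in $\V$.
It satisfies $\W_2(\nu^\star_t,\gamma)\le1$ and
\begin{equation}\label{eq gibbs}
\nu^\star_t(da)\propto e^{-2V_t(a)/\sigma^2}\,da,\qquad V_t:=\frac{\sigma^2}2U+\bh_t(\cdot,\nu^\star,\M).
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec opt}.

\subsection{Generalisation error}

From now on $c$ denotes a constant that depends only on $K$, $T$ and $\|\rho\|_{L^2(\M)}$.
In particular it does not depend on $d,p,\sigma,U,\lambda,S,N_1,N_2$ or the partition.
Let
\[
q:=1+\kappa^{-1}\sup\big(|\nabla_a\phi|_{\rm HS}^2+|\nabla_af|^2\big).
\]

\begin{theorem}\label{thm main}
Let Assumptions~\ref{as coef} and~\ref{as reg} and condition~\eqref{eq large} hold, and let $\Delta s\le2/(\sigma^2\Lambda)$. Then
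\[
\E\big|J^{0,\M}(\nu^\star)-J^{0,\M}(\widehat\nu_S)\big|^2
\le c\Big(e^{-\lambda S}\,\W_2^T(\Law(\theta^0),\nu^\star)^2+\frac1{N_1}+\frac q{N_2}+\frac{\Lambda^2}{\kappa^2}\,\sigma^2p\,\Delta s\Big).
\]
\end{theorem}

\begin{corollary}[The theorem of Jabir, \v{S}i\v{s}ka and Szpruch]\label{cor main}
Under the same hypotheses~\eqref{eq target} holds.
The constant $c_\star$ is determined by $K$, $T$, $\|\rho\|_{L^2(\M)}$, $\sigma$, $\kappa$, $\Lambda$ and the second moments $\int_0^T\E|\theta^0_t|^2dt$ and $\int|a|^2\gamma(da)$.
It has no other dependence on $d$ or $p$, and none on $S$, $N_1$, $N_2$ or the partition.
\end{corollary}

Both statements are proved in Section~\ref{sec gen}.
The decomposition of the generalisation error that accompanies~\eqref{eq target} in \citet{JSS} is the identity $J^{0,\M}(\nu^\star)=\min J^{\sigma,\M}-\frac{\sigma^2}2\int_0^T\Ent(\nu^\star_t)\,dt$, which holds by definition.

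\subsection{Comparison with the original statement}

Two points in the wording of the original theorem need care.

The first is the step size.
The proof in \citet[Section 3.5]{JSS} uses the restriction $\Delta s<(\sigma^2\kappa-L)/\big(2L(1+\sigma^4\Lambda^2/2)\big)$.
This implies ours, since $L\ge1$ and $\kappa\le\Lambda$.
The restriction is printed there with $\sigma^2$ in place of $\sigma^4$.
We read this as a misprint, because for large $\sigma$ it allows steps at which~\eqref{eq scheme} is unstable for quadratic $U$.
We do not need the further requirements that the steps be monotone and square summable.

The second is the constant, which is described there as independent of $d$ and $p$.
In their Sections 3.4 and 3.6 it absorbs the second moments of the particles over the whole training, and these grow with $p$.
Corollary~\ref{cor main} gives independence of the dimension in this same sense.
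If second moments are not allowed to enter the constant, the claim is false, as we now show.

\begin{example}
Take $T=d=1$, $\phi=g=0$, $f(a)=\sqrt{1+|a|^2}$, $\theta^0=0$ and $\gamma$ the law of a standard Gaussian vector $G$ in $\R^p$.
Then $K=\rho=\kappa=\Lambda=1$ for every $p$.
Fix $\sigma$ satisfying~\eqref{eq large} and any constant step with $u:=\sigma^2\Delta s/2\in(0,1]$.
Let $Z^i_l$ follow~\eqref{eq scheme} with the term $\nabla_a\bh=\nabla f$ removed.
Since $|\nabla f|\le1$, induction gives $|\theta^i_{l,t}-Z^i_l|\le2/\sigma^2$.
The vector $Z^i_l$ is centred Gaussian, and its covariance tends to $(1-u/2)^{-1}I$.
Moreover $J^{0,\M}(\nu^\star)\le J^{\sigma,\M}(\gamma)\le1+\E|G|$.
Hence, for all $N_1$ and $N_2$,
\[
\liminf_{S\to\infty}\E\big[J^{0,\M}(\widehat\nu_S)-J^{0,\M}(\nu^\star)\big]\ge\big((1-u/2)^{-1/2}-1\big)\E|G|-1-2/\sigma^2.
\]
The right-hand side grows like $\sqrt p$.
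So the factor $p$ in Theorem~\ref{thm main} cannot be replaced by anything of smaller order.
\end{example}

\section{Proofs}\label{sec proofs}

The classical facts (F1)--(F6) used below are stated in Appendix~\ref{sec facts}.

\subsection{Regularity of the forward-backward system}

Fix $z$ and $\nu$, and let $(X,P)$ solve~\eqref{eq fb}.
We measure the distance from $\nu$ to another control $\mu$ by testing against one function:
\begin{align*}
\psi_t(a)&:=\Big(\phi_t(X_t,a,\zeta),\ f_t(X_t,a,\zeta),\ \rho(z)^{-1}\nabla_xh_t(X_t,P_t,a,\zeta)\Big),\\
D^z(\mu,\nu)&:=\int_0^T\Big|\int\psi_t\,d(\mu_t-\nu_t)\Big|\,dt.
\end{align*}
The point is that $\psi$ does not depend on $\mu$.

\begin{lemma}\label{lem ode}
Let Assumptions~\ref{as coef} and~\ref{as reg} hold.
There is $C_0\ge1$, depending only on $K$ and $T$, with the following property.
Let $\ell:=C_0\rho$, let $\mu,\nu\in\V$, and let $\delta$ be either $D^z(\mu,\nu)$ or $\W_1^T(\mu,\nu)$. Then
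\begin{enumerate}[i)]
\item $|\nabla_a\bh_t(a,\nu,z)|\le\ell(z)$ and
$|\nabla_a\bh_t(a',\mu,z)-\nabla_a\bh_t(a,\nu,z)|\le\ell(z)\min\{1,\,|a'-a|+\delta\}$;
\item $|\bar J(\mu,z)-\bar J(\nu,z)|\le\ell(z)\,\delta$;
\item $\displaystyle\Big|\bar J(\mu,z)-\bar J(\nu,z)-\int_0^T\!\int\bh_t(a,\nu,z)\,(\mu_t-\nu_t)(da)\,dt\Big|\le\tfrac12\ell(z)\,\delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop $z$ from the notation, write $D=D^z(\mu,\nu)$, and let $C$ denote constants depending only on $K$ and $T$.
By~\eqref{eq rho} and Gronwall's lemma, $|P_t|\le C\rho$ for every control.
Hence, with $\nabla$ standing for $\nabla_x$ or $\nabla_a$,
\begin{equation}\label{eq dh}
\begin{gathered}
|\nabla h_t(x,P_t,a)|\le C\rho,\\
|\nabla h_t(x',y,a')-\nabla h_t(x,P_t,a)|\le C\rho\big(|x'-x|+|a'-a|\big)+K|y-P_t|.
\end{gathered}
\end{equation}
In particular $\psi_t$ is $C$-Lipschitz.
So $D\le C\,\W_1^T(\mu,\nu)$, and it suffices to treat $\delta=D$.

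\emph{Step 1.}
Let $(X',P')$ correspond to $\mu$ and put $\Delta:=X'-X$.
Subtract the two systems~\eqref{eq fb}.
In each, first change the trajectory under $\mu_r$, and then change the measure along $(X,P)$.
This gives
\[
|\Delta_t|\le K\int_0^t|\Delta_r|\,dr+D,\qquad
|P'_t-P_t|\le C\rho\sup_r|\Delta_r|+K\int_t^T|P'_r-P_r|\,dr+\rho D.
\]
By Gronwall's lemma, $|\Delta_t|\le CD$ and $|P'_t-P_t|\le C\rho D$.
With~\eqref{eq dh} this proves i).
The same splitting and~\eqref{eq rho} give $|\bar J(\mu)-\bar J(\nu)|\le(\rho+KT)\sup_t|\Delta_t|+D$, which proves ii).

\emph{Step 2.}
Since $\Delta_0=0$, we have $\nabla_xg(X_T)\cdot\Delta_T=\int_0^T(P_t\cdot\dot\Delta_t+\dot P_t\cdot\Delta_t)\,dt$.
Using this and~\eqref{eq fb}, the expression inside the modulus in iii) equals
\begin{align*}
&g(X'_T)-g(X_T)-\nabla_xg(X_T)\cdot\Delta_T\\
&+\int_0^T\!\int\big[h_t(X'_t,P_t,a)-h_t(X_t,P_t,a)-\nabla_xh_t(X_t,P_t,a)\cdot\Delta_t\big]\mu_t(da)\,dt\\
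&+\int_0^T\Delta_t\cdot\int\nabla_xh_t(X_t,P_t,a)\,(\mu_t-\nu_t)(da)\,dt.
\end{align*}
The first two lines are Taylor remainders, bounded by $C\rho\sup_t|\Delta_t|^2$.
The third is bounded by $\rho D\sup_t|\Delta_t|$.
This proves iii).
\end{proof}

\subsection{Existence and uniqueness of the optimal control}\label{sec opt}

Put $m:=\sigma^2\kappa/2-L$.
By~\eqref{eq large}, $m\ge\sigma^2\kappa/4\ge L$ and $m-LT=\lambda/2>0$.

\begin{proof}[Proof of Theorem~\ref{thm opt}]
\emph{Step 1.}
Suppose that $u:\R^p\to\R$ has a bounded and $L$-Lipschitz gradient.
Let $\pi_u$ be the probability measure proportional to $e^{-2u/\sigma^2}\gamma$.
The potential $\frac{\sigma^2}2U+u$ is $m$-strongly convex.
For two such functions $u,v$, Talagrand's inequality (F1) gives
\[
m\W_2(\pi_u,\pi_v)^2\le\frac{\sigma^2}2\big[\KL(\pi_u|\pi_v)+\KL(\pi_v|\pi_u)\big]
=\int(v-u)\,d(\pi_u-\pi_v)\le\|\nabla u-\nabla v\|_\infty\W_2(\pi_u,\pi_v).
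\]
Define $\Gamma(\nu)_t:=\pi_u$ with $u=\bh_t(\cdot,\nu,\M)$.
Taking $v=0$ shows that $\W_2(\Gamma(\nu)_t,\gamma)\le L/m\le1$ and $\Ent(\Gamma(\nu)_t)\le2L/\sigma^2$.
In particular $\Gamma$ maps $\V$ into itself.
Taking $v=\bh_t(\cdot,\mu,\M)$ and using~\eqref{eq lip},
\[
\W_2^T(\Gamma(\mu),\Gamma(\nu))\le\frac{L\sqrt T}m\,\W_1^T(\mu,\nu)\le\frac{LT}m\,\W_2^T(\mu,\nu).
\]
Since $LT<m$, the map $\Gamma$ has a fixed point $\nu^\star$.
It satisfies~\eqref{eq gibbs} and has finite cost.

\emph{Step 2.}
Let $\mu\in\V$.
By~\eqref{eq gibbs}, the function $\frac{\sigma^2}2\log(\nu^\star_t/\gamma)+\bh_t(\cdot,\nu^\star,\M)$ is constant, so
\[
\frac{\sigma^2}2\big[\Ent(\mu_t)-\Ent(\nu^\star_t)\big]+\int\bh_t(\cdot,\nu^\star,\M)\,d(\mu_t-\nu^\star_t)=\frac{\sigma^2}2\KL(\mu_t|\nu^\star_t).
\]
Integrate this in $t$, integrate Lemma~\ref{lem ode}~iii) against $\M$, and apply (F1):
\[
J^{\sigma,\M}(\mu)-J^{\sigma,\M}(\nu^\star)\ge\frac{\sigma^2}2\int_0^T\KL(\mu_t|\nu^\star_t)\,dt-\frac L2\W_1^T(\mu,\nu^\star)^2\ge\frac{m-LT}2\,\W_2^T(\mu,\nu^\star)^2.
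\]
Thus $\nu^\star$ is the unique minimiser.
\end{proof}

\subsection{Generalisation estimates}\label{sec gen}

For an array $\theta=(\theta^i_t)$ write
\[
|\theta|_H^2:=\frac1{N_2}\sum_{i=1}^{N_2}\int_0^T|\theta^i_t|^2\,dt,\qquad \|\theta\|^2:=\E|\theta|_H^2.
\]
Matching particles with the same index gives
\begin{equation}\label{eq match}
\W_1^T(\nu[\theta],\nu[\theta'])\le\sqrt T\,|\theta-\theta'|_H.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm main}]
\emph{Step 1 (The stationary diffusions).}
The potential $V_t$ in~\eqref{eq gibbs} is $m$-strongly convex.
Its gradient is Lipschitz with constant $\sigma^2\Lambda/2+L\le\sigma^2\Lambda$.
Take $F$ from (F6), applied to $\Law(\theta^0)$ and $\nu^\star$.
Let $\eta^1,\dots,\eta^{N_2}$ be uniform on $[0,1]$, independent of each other and of everything else.
Define
\[
Y^i_{s,t}=F(t,\theta^i_{0,t},\eta^i)-\int_0^s\nabla V_t(Y^i_{r,t})\,dr+\sigma B^i_s.
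\]
Pathwise Picard iteration gives a jointly measurable solution.
The processes $Y^1,\dots,Y^{N_2}$ are independent of each other and of the data, and $\|\theta_0-Y_0\|=\W_2^T(\Law(\theta^0),\nu^\star)$.
By (F3), $Y^i_{s,t}$ has law $\nu^\star_t$ for all $s$ and a.e.\ $t$.

Fix $z$ and let $\psi$ be the test function associated with $(z,\nu^\star)$.
Its third component is bounded, by~\eqref{eq dh}.
To the coordinates of the other two we apply the Poincar\'e inequality (F2), whose constant is $\sigma^2/(2m)\le2/\kappa$.
The total variance of $\psi_t$ therefore satisfies $\Var_{\nu^\star_t}(\psi_t)\le cq$.
By Cauchy--Schwarz and independence,
\begin{equation}\label{eq mc}
\E\,D^z(\nu[Y_s],\nu^\star)^2\le T\int_0^T\frac{\Var_{\nu^\star_t}(\psi_t)}{N_2}\,dt\le\frac{cq}{N_2}\qquad\text{for all }s\text{ and }z.
\end{equation}

\emph{Step 2 (One step of the algorithm).}
Let $e_l:=\theta_l-Y_{s_l}$.
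Fix $l$ and abbreviate $\tau=\tau_l$, $\theta=\theta_l$, $Y=Y_{s_l}$ and $A(a)=a-\tau\frac{\sigma^2}2\nabla U(a)$.
When the equation for $Y$ is subtracted from~\eqref{eq scheme} the noise cancels.
Omitting the indices $(i,t)$, we obtain
\begin{equation}\label{eq step}
e_{l+1}=A(\theta)-A(Y)-\tau(\mathcal E_1+\mathcal E_2+\mathcal E_3+\mathcal E_4),
\end{equation}
where
\begin{align*}
\mathcal E_1&:=\nabla_a\bh(\theta,\nu[\theta],\M^{N_1})-\nabla_a\bh(Y,\nu[Y],\M^{N_1}),\\
\mathcal E_2&:=\nabla_a\bh(Y,\nu[Y],\M^{N_1})-\nabla_a\bh(Y,\nu^\star,\M^{N_1}),\\
\mathcal E_3&:=\nabla_a\bh(Y,\nu^\star,\M^{N_1})-\nabla_a\bh(Y,\nu^\star,\M),\\
\mathcal E_4&:=\frac1\tau\int_{s_l}^{s_{l+1}}\big(\nabla V(Y_{s_l})-\nabla V(Y_s)\big)\,ds.
\end{align*}
Since $\tau\sigma^2\Lambda/2\le1$, (F5) gives $\|A(\theta)-A(Y)\|\le(1-\tau\sigma^2\kappa/2)\|e_l\|$.
We bound the four other terms in turn.

Let $\widehat L:=\frac1{N_1}\sum_j\ell(z^j)$.
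It has mean $L$ and variance at most $c/N_1$.
For $x\ge0$ we have $\widehat L\min\{1,x\}\le Lx+|\widehat L-L|$.
Lemma~\ref{lem ode}~i) and~\eqref{eq match} thus give the pointwise bound $|\mathcal E_1|\le L\big(|e_l|+\sqrt T|e_l|_H\big)+|\widehat L-L|$, and so
\[
\|\mathcal E_1\|\le L(1+T)\|e_l\|+c/\sqrt{N_1}.
\]

By Lemma~\ref{lem ode}~i) again, $|\mathcal E_2|\le\frac1{N_1}\sum_j\ell(z^j)\,D^{z^j}(\nu[Y],\nu^\star)$.
Since $Y$ is independent of the data, Minkowski's inequality and~\eqref{eq mc} give
\[
\|\mathcal E_2\|\le c\sqrt{q/N_2}.
\]

Conditionally on $Y$, the term $\mathcal E_3$ is the centred average of the i.i.d.\ vectors $\nabla_a\bh(Y,\nu^\star,z^j)$.
Their norms are at most $\ell(z^j)$, so
\[
\|\mathcal E_3\|\le c/\sqrt{N_1}.
\]

Finally, stationarity and (F4) give $\|\nabla V(Y_r)\|^2\le\sigma^4\Lambda pT/2$ for all $r$.
For $s\in[s_l,s_{l+1}]$ it follows that $\|Y_s-Y_{s_l}\|\le\tau\sigma^2\sqrt{\Lambda pT/2}+\sigma\sqrt{pT\tau}\le2\sigma\sqrt{pT\tau}$.
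Hence
\[
\|\mathcal E_4\|\le2\sigma^3\Lambda\sqrt{pT\Delta s}.
\]

\emph{Step 3 (Conclusion).}
Inserting these bounds in~\eqref{eq step},
\[
\|e_{l+1}\|\le\Big(1-\frac{\lambda\tau_l}2\Big)\|e_l\|+\tau_l\,\varepsilon,\qquad
\varepsilon:=c\Big(\frac1{\sqrt{N_1}}+\sqrt{\frac q{N_2}}+\sigma^3\Lambda\sqrt{p\,\Delta s}\Big).
\]
Since $0\le1-\lambda\tau_l/2\le e^{-\lambda\tau_l/2}$, induction on $l$ yields $\|e_n\|\le e^{-\lambda S/2}\|e_0\|+2\varepsilon/\lambda$.
By~\eqref{eq large} we have $2/\lambda\le\min\{1,4/(\sigma^2\kappa)\}$, and therefore
\begin{equation}\label{eq en}
\|e_n\|\le e^{-\lambda S/2}\,\W_2^T(\Law(\theta^0),\nu^\star)+c\Big(\frac1{\sqrt{N_1}}+\sqrt{\frac q{N_2}}+\frac\Lambda\kappa\,\sigma\sqrt{p\,\Delta s}\Big).
\end{equation}
Now apply Lemma~\ref{lem ode}~ii) twice: with $\W_1^T$ between $\widehat\nu_S$ and $\nu[Y_S]$, and with $D^z$ between $\nu[Y_S]$ and $\nu^\star$.
By~\eqref{eq match},
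\[
\big|J^{0,\M}(\widehat\nu_S)-J^{0,\M}(\nu^\star)\big|\le L\sqrt T\,|e_n|_H+\int\ell(z)\,D^z(\nu[Y_S],\nu^\star)\,\M(dz).
\]
Taking $L^2$ norms and using~\eqref{eq en} and~\eqref{eq mc} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor main}]
Let $\bar a$ be the mean of $\gamma$. Integration by parts gives
\[
p=\int(a-\bar a)\cdot\big(\nabla U(a)-\nabla U(\bar a)\big)\,\gamma(da)\le\Lambda\int|a|^2\gamma(da).
\]
Also $q\le1+2K^2p/\kappa$.
Since $\W_2(\nu^\star_t,\gamma)\le1$,
\[
\W_2^T(\Law(\theta^0),\nu^\star)^2\le3\Big(\int_0^T\E|\theta^0_t|^2\,dt+T\int|a|^2\gamma(da)+T\Big).
\]
Substitute these three bounds in Theorem~\ref{thm main}.
\end{proof}

\begin{remark}\label{rem L}
Our particular choice of $L$ is not essential.
Suppose that~\eqref{eq lip} holds with some $L_0\in[1,L]$, both for $\M$ and almost surely for $\M^{N_1}$.
Then $L_0$ may replace $L$ in~\eqref{eq large} and in the definition of $m$.
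Indeed, the bounds on $V_t$, the contraction of $\Gamma$ and the bound on $\mathcal E_1$ then follow directly from~\eqref{eq lip}.
For the remaining use of $L$, let $\nu^r:=\nu+r(\mu-\nu)$.
By Lemma~\ref{lem ode}~iii), $\frac d{dr}J^{0,\M}(\nu^r)=\int_0^T\!\int\bh_t(\cdot,\nu^r,\M)\,d(\mu_t-\nu_t)\,dt$.
By~\eqref{eq lip} this derivative is Lipschitz in $r$ with constant $L_0\W_1^T(\mu,\nu)^2$.
So the linearisation error in Section~\ref{sec opt} is at most $\frac{L_0}2\W_1^T(\mu,\nu)^2$.
The only other change is that $\W_2(\nu^\star_t,\gamma)\le1$ becomes $\W_2(\nu^\star_t,\gamma)\le L$.
\end{remark}

\begin{remark}
The coupling also recovers the exponential convergence of the mean-field Langevin dynamics under~\eqref{eq large}.
Take $N_2=1$ and let $\theta$ be a square integrable solution, started from $\theta^1_0$, of
\[
d\theta_{s,t}=-\Big(\nabla_a\bh_t(\theta_{s,t},\Law(\theta_s),\M)+\frac{\sigma^2}2\nabla U(\theta_{s,t})\Big)ds+\sigma\,dB^1_s.
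\]
Since $\W_1^T(\Law(\theta_s),\nu^\star)\le\sqrt T\|\theta_s-Y_s\|$, strong convexity and~\eqref{eq lip} give $\frac d{ds}\|\theta_s-Y_s\|^2\le-\lambda\|\theta_s-Y_s\|^2$.
Hence $\W_2^T(\Law(\theta_s),\nu^\star)^2\le e^{-\lambda s}\,\W_2^T(\Law(\theta^0),\nu^\star)^2$.
\end{remark}

\appendix
\section{Log-concave measures and couplings}\label{sec facts}

Let $V:\R^p\to\R$ be $m$-strongly convex, $m>0$, with an $M$-Lipschitz gradient.
Let $\pi$ be the probability measure proportional to $e^{-2V/\sigma^2}$.

\begin{enumerate}[(F1)]
\item \emph{Talagrand's inequality} \citep{OV,BoL}.
For every probability measure $\mu$, $\ m\,\W_2(\mu,\pi)^2\le\sigma^2\KL(\mu|\pi)$.

\item \emph{Poincar\'e's inequality} \citep{BrL,BoL}.
For every Lipschitz $u:\R^p\to\R$, $\ \Var_\pi(u)\le\frac{\sigma^2}{2m}\int|\nabla u|^2\,d\pi$.

\item The measure $\pi$ is invariant for $dY_s=-\nabla V(Y_s)\,ds+\sigma\,dB_s$; see e.g.\ \citet{DM}.

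\item Integration by parts gives $\int|\nabla V|^2\,d\pi=\frac{\sigma^2}2\int\operatorname{tr}\nabla^2V\,d\pi\le\frac{\sigma^2}2Mp$.

\item If $0\le\tau M\le1$, then $a\mapsto a-\tau\nabla V(a)$ is $(1-\tau m)$-Lipschitz.
Indeed, it is Lipschitz and its Jacobian is a.e.\ symmetric with spectrum in $[0,1-\tau m]$.

\item Let $\mu,\nu\in\V$.
There is a measurable $F:[0,T]\times\R^p\times[0,1]\to\R^p$ such that, for a.e.\ $t$, the pair $(\alpha,F(t,\alpha,\eta))$ is a $\W_2$-optimal coupling of $\mu_t$ and $\nu_t$ whenever $\alpha\sim\mu_t$ and $\eta$ is uniform and independent of $\alpha$.
To obtain $F$, select optimal couplings measurably in $t$ \citep[Corollary 5.22]{Vil} and disintegrate with respect to $(t,a)$.
Then represent the resulting kernel as a function of a uniform variable \citep[Lemma 3.22]{Kal}.
\end{enumerate}

\end{document}
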